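# The Read–Width Tradeoff for Oblivious Algebraic Branching Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Anderson, Forbes, Saptharishi, Shpilka and Volk showed that an explicit multilinear depth-3 polynomial $Q_n$ requires read-$k$ oblivious algebraic branching programs (ABPs) of width $\exp(n/k^{O(k)})$. We determine the dependence on $k$: for $k\le\frac13\sqrt{\log n}$, the least width for $Q_n$ is $\exp(n/2^{\Theta(k)})$. Thus an exponential loss in $k$ is unavoidable for this polynomial, although programs without cancellation need width $\exp(\Omega(n/k^2))$.

For another explicit multilinear depth-3 polynomial we prove the lower bound $\exp(\Omega(n/(k^22^k)))$ for all $k$. We also prove a hierarchy theorem: for every $k$, an explicit polynomial has width 4 with $k+1$ reads, and needs width $\exp(n/2^{O(k)})$ with $k$ reads. These results hold over every field.

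## 1 Introduction

An algebraic branching program computes a polynomial as an entry of a product of matrices, and the dimension of the matrices measures the memory that it uses. No superpolynomial lower bound is known for general ABPs, so it is natural to restrict how the program accesses its input. For programs that read each variable once, in a fixed order, Nisan [Nis91] characterized the necessary memory exactly.

Anderson, Forbes, Saptharishi, Shpilka and Volk [AFSSV18] considered programs that may read each variable $k$ times. They proved that

$$Q_n=\sum_{i=1}^n z_i\prod_{j=1}^n\bigl(x_j+y_{j+i \bmod n}\bigr)$$

requires width $\exp(n/k^{O(k)})$. Their proof uses only an exponentially small (in $k$) fraction of the variables. In contrast, the obvious way to use $k$ reads is to split the $n$ shifts into $k$ intervals, which gives width about $\exp(O(n/k))$. One might therefore expect the true answer to be $\exp(n/\mathrm{poly}(k))$.

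We show that this expectation is false. We improve the lower bound, and we construct programs that match it up to the base of the exponential in $k$.

### 1.1 Computational Models

**Definition 1.1 (Oblivious ABPs).** An *oblivious ABP* of width $w$ is an expression

$$u^{\top}M_1(x_{i_1})M_2(x_{i_2})\cdots M_\ell(x_{i_\ell})\,v,$$

where $u,v\in\mathbb F^w$ and each *layer* $M_j$ is a $w\times w$ matrix of univariate polynomials. Its *read sequence* is $(x_{i_1},\dots,x_{i_\ell})$.

The program is *read-$k$* if no variable occurs more than $k$ times in this sequence. A read-once program is called an *ROABP*. The program is *$k$-pass* if the sequence is a concatenation of $k$ permutations of the variables, which need not be equal.

We write $w_k(f)$ for the least width of a read-$k$ oblivious ABP computing $f$. A *multilinear depth-3 circuit* is a sum of products of affine forms, where the forms in each product have disjoint sets of variables. Its *top fan-in* is the number of products.

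### 1.2 Our Results

Throughout, $\mathbb F$ is an arbitrary field and $\log$ has base 2.

**Lower Bounds:** We first strengthen the lower bound of [AFSSV18].

**Theorem 1.2 (proved in Section 4).** *For $n\ge2$ there is an explicit polynomial $F_n$ in $n+O(\log n)$ variables, with a multilinear depth-3 circuit of polynomial size, such that for every $k\geq 1$,*

$$\log w_k(F_n)\ \ge\ \frac{n}{k^2\,2^{k+13}}.$$

The width bound is superpolynomial for $k$ up to $\log n-O(\log\log n)$. The earlier bound stops at $k=O(\log n/\log\log n)$.

**Matching Upper Bounds:** Our main result is the tradeoff for $Q_n$.

**Theorem 1.3 (proved in Sections 4 and 5).** *For $1\le k\le\frac13\sqrt{\log n}$,*

$$\frac{n}{16k^2\,4^k}\ \le\ \log w_k(Q_n)\ \le\ O\!\left(\frac{n}{2^{k/2}}\right).$$

*The lower bound holds for every $k$.*

The upper bound uses no property of cyclic shifts. It is the case $L=2$ of the following theorem.

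**Theorem 1.4 (proved in Section 5).** *Let $L,t\ge2$ be integers, let $k=t^{L-1}$, and let $n\ge2^{9kt}$. Suppose that $f\in\mathbb F[x_1,\dots,x_n]$ is a sum of $s\le\exp(n^{1/3})$ products, each a product of multilinear polynomials on pairwise disjoint sets of at most $L$ variables. Then $f$ has a $k$-pass ABP of width at most*

$$s\cdot\exp\bigl(14Ln/2^{t/2}\bigr).$$

In particular, a lower bound of $\exp(n/\mathrm{poly}(k))$ is false for every family of polynomial-size multilinear depth-3 circuits with bounded bottom fan-in.

**Separations:** A multilinear depth-3 circuit with top fan-in $k$ has a read-$k$ program of width 4. One more product gate can make the width exponential.

**Theorem 1.5 (proved in Section 3).** *For every $k\ge1$ and infinitely many $n$, there is an explicit polynomial $H_{k,n}$ in $n+k+1$ variables, with a multilinear depth-3 circuit of top fan-in $k+1$, such that*

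$$w_{k+1}(H_{k,n})\le4\qquad\text{and}\qquad\log w_k(H_{k,n})\ge\frac{n}{4^k(2k)^{O(1)}}.$$

### 1.3 Related Work

**Algebraic Models.** The closest work is [AFSSV18]. We use its complexity measure and its idea of cutting a program into intervals. That paper also treats identity testing, which we do not consider here. We know of no earlier upper bound for $Q_n$ whose exponent is smaller than $n$ by a factor superpolynomial in $k$.

Kayal, Nair and Saha [KNS15] used expanders to separate multilinear depth-3 circuits, and sums of two ROABPs, from ROABPs. Theorem 1.5 extends their separation from $k=1$ to every $k$. Lower bounds for sums of ROABPs appear in [RR18, GR20]. They do not apply to read-$k$ programs, which can also multiply ROABPs in different orders.

**Boolean Models.** Alon and Maass [AM88] showed how to find two large sets of variables that alternate rarely in a read sequence. Colorings of intervals have since become a standard tool for this purpose; see [BNS92, BJS01], and the read-$k$ lower bounds of [Oko91, BRS93]. Replacing $k^{O(k)}$ by $2^{O(k)}$ in the lower bound is an application of these ideas. Thathachar [Tha98] proved a hierarchy theorem for syntactic read-$k$ boolean programs.

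The combinatorial part of our upper bound also has boolean antecedents. Sending one sum for a group of receivers, each of whom knows all the unwanted summands, is the clique-cover scheme of index coding [BBJK11]. Pudlák, Rödl and Sgall [PRS97] used cancellation to obtain unexpectedly short protocols for shifts and permutations. Our task is to carry out such a cancellation multiplicatively, as an exact polynomial identity.

### 1.4 Proof Technique

#### 1.4.1 Lower bounds and separations

Cut the program into a few intervals, called windows, and color them red or blue. The polynomial has small rank between the variables read only in red windows and those read only in blue windows. For Theorem 1.2 we make both sets have size $\Omega(n/2^k)$.

For Theorem 1.5 we take $k+1$ nearly orthogonal partitions of the variables. A spectral inequality shows that $k$ reads cannot keep together the classes of all these partitions.

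#### 1.4.2 Upper bounds

A product is cheap if each factor has all its variables in one short window. Consider two factors $\phi(x_1,y_1)$ and $\psi(x_2,y_2)$ that lack this property. Suppose, however, that $x_2$ is read near $y_1$, and $x_1$ near $y_2$. Then

$$\phi(x_1,y_1)\,\psi(x_2,y_2)=\frac{\phi(x_1,y_1)\,\phi(x_2,y_1)\,\psi(x_1,y_2)\,\psi(x_2,y_2)}{\phi(x_2,y_1)\,\psi(x_1,y_2)}.$$

Each factor of the denominator lies in a window, and the numerator is symmetric in $x_1,x_2$.

With $k$ random passes, almost all factors can be put into groups of size $2^k$ in which every mismatched pair of variables meets in some pass. The numerator is then symmetric within each of $O(n/2^k)$ groups. Such polynomials of degree at most $n$ span a space of dimension only $\exp(O(n/2^{k/2}))$.

The numerator has degree much larger than $n$, but the quotient does not. We therefore compute with truncated power series, as in Strassen's elimination of divisions [Str73]. This both removes the division and enforces the degree bound.

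### 1.5 Organization

Section 2 collects the basic facts. Section 3 proves the hierarchy theorem, Section 4 the other lower bounds, and Section 5 the upper bounds. Section 6 describes what remains open.

## 2 Preliminaries

### 2.1 Notation

We write $[n]=\{1,\dots,n\}$ and identify a variable with its index. We use Hoeffding's inequality in the following form: a sum of $m$ independent $\{0,1\}$-valued variables deviates from its mean by at least $\Delta$, in a specified direction, with probability at most $\exp(-2\Delta^2/m)$.

### 2.2 ABPs and iterated matrix products

Definition 1.1 makes sense over any commutative ring, and so does the next lemma.

**Lemma 2.1.** *Suppose $f$ and $g$ have oblivious ABPs of widths $w$ and $w'$.*

1. *Reads can be inserted into either program without changing its width or output.*
2. *If the read sequences agree, then $f+g$ and $fg$ have programs with that sequence, of widths $w+w'$ and $ww'$.*
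3. *The product $fg$ has a program of width $\max(w,w')$ with the concatenated read sequence.*

*Proof.* For the first item insert identity matrices. For the second take direct sums or Kronecker products, layer by layer. For the third, pad the programs to equal width and absorb the two inner boundary vectors into a neighboring layer. ∎

### 2.3 Evaluation dimension and windows

Let $S,T$ be disjoint sets of variables, and let $W$ be the remaining variables. Form the matrix whose $(m,m')$ entry is the coefficient of $mm'$ in $f$, where $m$ is a monomial in $S$ and $m'$ is a monomial in $T$. Let $\operatorname{rank}_{S,T}(f)$ be its rank over $\mathbb F(W)$. Over large fields this is the evaluation dimension used in [AFSSV18].

**Theorem 2.2 ([Nis91]; see also [For14, Chapter 4]).** *Fix an order of the variables. If $\operatorname{rank}_{S,\overline S}(f)\le w$ for every prefix $S$, then $f$ has an ROABP of width at most $w$ in that order.*

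**Lemma 2.3.** *Let $f$ be a product of nonzero linear forms on disjoint sets of variables. If exactly $m$ of the forms involve both $S$ and $T$, then $\operatorname{rank}_{S,T}(f)=2^m$.*

*Proof.* The matrix of $f$ is the Kronecker product of the matrices of the forms. A form has rank 2 if it involves both sets, and rank 1 otherwise. ∎

By Lemma 2.1, we may assume that a read-$k$ program on $n$ variables reads each variable exactly $k$ times. For $r\le kn$, cut it into $r$ consecutive *windows* of at most $\lceil kn/r\rceil\le2kn/r$ layers each. Two variables *meet* if some window reads both; in particular, a variable meets itself. Thus

$$\text{each variable meets at most }2k^2n/r\text{ variables.}\tag{1}$$

Given a red–blue coloring of the windows, call a variable *red* if all its reads are in red windows, and *blue* if all are in blue windows. If $i$ and $j$ do not meet, a uniformly random coloring makes $i$ red and $j$ blue with probability at least $4^{-k}$.

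**Lemma 2.4.** *Suppose a program of width $w$ with $r$ colored windows computes $f$. If $S$ consists of red variables and $T$ of blue variables, then $\operatorname{rank}_{S,T}(f)\le w^{r-1}$.*

*Proof.* Expand the matrix product at the $r-1$ window boundaries. This writes $f$ as a sum of $w^{r-1}$ products with one factor per window. The red factors do not involve $T$, and the blue factors do not involve $S$. So each product has rank at most 1. ∎

Two conventions apply to all our lower bounds.

First, the hard polynomials have selector variables $z$, for which we substitute constants. Constant layers can be absorbed into their neighbors, and the remaining read sequence does not depend on the constants. We always define the windows using this remaining sequence.

Second, each hard polynomial has a restriction that is not a product of univariates, so its width is at least 2. A claimed lower bound on $\log w$ is therefore trivial unless it exceeds 1. In each case below, this ensures that the chosen $r$ is at most the number of layers.

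## 3 Separating $k+1$ reads from $k$ reads

For every $m$ there is an explicit 8-regular undirected multigraph on $m^2$ vertices whose nontrivial eigenvalues have absolute value at most $5\sqrt2$ ([GG81]; see [HLW06, Section 8]). A suitable power is a $D$-regular multigraph on a set $V$ whose normalized nontrivial eigenvalues have absolute value at most $\lambda=1/(2k)$. Here $D$ is a power of 8 and $k+1\le D\le(2k)^{O(1)}$.

List the neighbors of $v$, with multiplicity, as $\Gamma(v,a)$ for $a\in\mathrm{GF}(D)$. Fix distinct $\theta_0,\dots,\theta_k\in\mathrm{GF}(D)$. We use $n=|V|D^2$ variables, indexed by $I=V\times\mathrm{GF}(D)^2$. Define

$$\pi_p(v,\alpha,\beta)=\Gamma(v,\alpha+\theta_p\beta),\qquad H_{k,n}=\sum_{p=0}^k z_p\prod_{u\in V}\Bigl(\sum_{i:\,\pi_p(i)=u}x_i\Bigr).$$

Every fiber of every $\pi_p$ has size $D^2$.

Give $I$ and $V$ their uniform probability measures. For a real function $g$ on $I$, let $E_pg$ be obtained by averaging $g$ over the fibers of $\pi_p$. The operator $E_p$ is an orthogonal projection.

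**Lemma 3.1.** *For every $g:I\to\mathbb R$,*

$$\sum_{p=0}^k\|E_pg\|^2\le(k+1)(\mathbb Eg)^2+(1+k\lambda^2)\|g\|^2.$$

*Proof.* Put $g'=g-\mathbb Eg$ and $g_p=E_pg'$. Then $g_p=\gamma_p\circ\pi_p$ for a mean-zero function $\gamma_p$ on $V$ of the same norm. Let $M$ be the normalized adjacency matrix. For $p\ne q$, the labels $\alpha+\theta_p\beta$ and $\alpha+\theta_q\beta$ are independent and uniform. Hence

$$|\langle g_p,g_q\rangle|=|\langle M\gamma_p,M\gamma_q\rangle|\le\lambda^2\|g_p\|\,\|g_q\|.$$

With $Z=\sum_p\|g_p\|^2$, this gives $\|\sum_pg_p\|^2\le(1+k\lambda^2)Z$. Therefore

$$Z=\Bigl\langle g',\sum_pg_p\Bigr\rangle\le\|g\|\sqrt{(1+k\lambda^2)Z},$$

and so $Z\le(1+k\lambda^2)\|g\|^2$. Finally, $\|E_pg\|^2=(\mathbb Eg)^2+\|g_p\|^2$. ∎

*Proof of Theorem 1.5.* Each of the $k+1$ summands has an ROABP of width 2 that reads one linear form at a time. Place these programs one after another. Add two states, recording that a summand has yet to be chosen or that one has been completed. The result is a read-$(k+1)$ program of width 4.

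Now consider a read-$k$ program of width $w$, cut into $r=8k^2(k+1)$ windows. Let $X_a\subseteq I$ be the set read in window $a$, and put $\mu_a=|X_a|/n$. Then $\mu_a\le2k/r$ and $\sum_a\mu_a\le k$.

Choose $p$ uniformly, then a uniform fiber of $\pi_p$, and then independent uniform elements $i,j$ of that fiber. By Lemma 3.1,

$$\begin{aligned}
\Pr[i\text{ meets }j]&\le\frac1{k+1}\sum_a\sum_p\|E_p\mathbf 1_{X_a}\|^2\\
&\le\sum_a\mu_a^2+\frac{1+k\lambda^2}{k+1}\sum_a\mu_a\\
&\le\frac1{4(k+1)}+\frac{k+1/4}{k+1}\ =\ 1-\frac1{2(k+1)}.
\end{aligned}$$

So for some $p$, at least $|V|/(2(k+1))$ fibers of $\pi_p$ contain two variables that do not meet. By averaging over colorings, some coloring gives at least $|V|/(2(k+1)4^k)$ of these fibers both a red and a blue variable.

Set $z_p=1$ and the other selectors to zero. Lemmas 2.3 and 2.4 give

$$\log w\ge\frac{|V|}{2(k+1)4^k\,r}=\frac{n}{16k^2(k+1)^2D^2\,4^k}.\qquad∎$$

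## 4 Lower bounds for read-$k$ oblivious ABPs

### 4.1 A polynomial with large rank between any two sets

Let $q$ be the least power of two with $q\ge2n$. Identify $[n]$ with a subset of $\mathrm{GF}(q)$, and write field elements as strings of $\log q$ bits.

For a polynomial $h$ of degree at most 2 over $\mathrm{GF}(q)$ and an integer $0\le a\le\log q$, partition $[n]$ according to the first $a$ bits of $h(i)$. Let $P_{h,a}$ be the product, over the nonempty classes $C$, of $\sum_{i\in C}x_i$.

Encode the pairs $(h,a)$ by distinct strings of $O(\log n)$ bits. Let $\chi_{h,a}(z)$ be the indicator of the corresponding string, written as a product of factors $z_j$ and $1-z_j$. Define

$$F_n=\sum_{h,a}\chi_{h,a}(z)\,P_{h,a}(x).$$

This is a multilinear depth-3 circuit of polynomial size, and each $P_{h,a}$ is obtained from it by fixing $z$.

**Lemma 4.1.** *If $S,T\subseteq[n]$ are disjoint and $|S|=|T|=\sigma\geq1$, then $\operatorname{rank}_{S,T}(P_{h,a})\ge2^{\sigma/16}$ for some $(h,a)$.*

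*Proof.* Choose $m=2^a$ with $4\sigma\le m<8\sigma$. Since $4\sigma\le2n$, we have $m\le q$. For uniform $h$, the labels of any three variables are independent and uniform among $m$ values.

Fix $i\in S$ and $j\in T$. With probability at least $\frac1m(1-\frac{2\sigma}m)\ge\frac1{2m}$, they lie in one class that contains no other element of $S\cup T$. Distinct such pairs give distinct classes. So the expected number of classes intersecting both sets is at least $\sigma^2/(2m)\ge\sigma/16$. Apply Lemma 2.3. ∎

### 4.2 Finding many red and many blue variables

**Lemma 4.2.** *Cut a read-$k$ program on $n$ variables into $r=32k^2\le kn$ windows. Some coloring has at least $n/2^{k+4}$ red variables and at least $n/2^{k+4}$ blue variables.*

*Proof.* Choose a coloring $c$ and two variables $i,j$, all uniformly and independently. Let $c_i$ be obtained from $c$ by making the windows that read $i$ red. Let $c^j$ be obtained from $c$ by making the windows that read $j$ blue. Let $S$ be the red variables of $c_i$, and let $T$ be the blue variables of $c^j$.

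Fix a coloring $c'$ with $N$ red variables. The event $c_i=c'$ requires that $i$ be one of them, and that $c$ agree with $c'$ outside the at most $k$ windows that read $i$. Thus

$$\Pr[c_i=c']\le\frac Nn\,2^{k-r}.$$

Summing over all $c'$ with $N<n/2^{k+3}$ gives $\Pr[|S|<n/2^{k+3}]\le1/8$.

The variable $j$ is independent of $S$, and by (1) it meets any fixed variable with probability at most $1/16$. By Markov's inequality, it meets more than half of $S$ with probability at most $1/8$.

The same two estimates hold for $T$, with $i$ in place of $j$. Also, $i$ meets $j$ with probability at most $1/16$. These five probabilities sum to less than 1, so we can fix an outcome that avoids all five events.

Starting from $c$, make the windows of $i$ red and those of $j$ blue. Every variable of $S$ that does not meet $j$ is now red, and every variable of $T$ that does not meet $i$ is blue. ∎

*Proof of Theorem 1.2.* Take the coloring of Lemma 4.2, and choose $\lceil n/2^{k+4}\rceil$ variables of each color. Fix $z$ to select the product given by Lemma 4.1. Lemma 2.4 yields $w^{32k^2}\ge2^{n/2^{k+8}}$. ∎

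**Remark 4.3.** The fraction $2^{-k}$ in Lemma 4.2 is optimal up to a constant. Index the variables by $[m]^k$, and let pass $i$ sort them by coordinate $i$, so that it consists of $m$ consecutive slices. Given $r$ colored windows, let $p_i$ be the fraction of slices of pass $i$ that are entirely red. Fewer than $r$ slices have both colors. So the fractions of red and blue variables are at most $\prod_ip_i+r/m$ and $\prod_i(1-p_i)+r/m$. One of these is at most $2^{-k}+r/m$.

### 4.3 The polynomial $Q_n$

*Proof of the lower bound in Theorem 1.3.* Cut the read sequence on the $2n$ variables $x,y$ into $r=8k^2$ windows. By (1), each $x_j$ meets at most $n/2$ variables. Hence for some shift $i$, at least $n/2$ of the pairs $(x_j,y_{j+i})$ do not meet.

Some coloring makes $x_j$ red and $y_{j+i}$ blue for at least $n/(2\cdot4^k)$ values of $j$. Select this shift by fixing $z$. Lemmas 2.3 and 2.4 give $w^{8k^2}\ge2^{n/(2\cdot4^k)}$. ∎

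Without cancellation, the factor $4^k$ disappears.

**Proposition 4.4.** *A read-$k$ oblivious ABP for $Q_n$ over $\mathbb R$, all of whose coefficients are nonnegative, has width at least $2^{n/(16k^2)}$.*

*Proof.* Select the same shift, and expand $P=\prod_j(x_j+y_{j+i})$ into $w^{r-1}$ products as in Lemma 2.4. Consider a nonzero product. Any choice of one monomial from each of its factors gives a monomial of $P$, in which the exponents of $x_j$ and $y_{j+i}$ sum to 1.

Suppose these two variables do not meet. A factor involving $x_j$ does not involve $y_{j+i}$, so all its monomials have the same exponent of $x_j$. Thus the product fixes the exponents of at least $n/2$ of the $x_j$, and contains at most $2^{n/2}$ of the $2^n$ monomials of $P$. Hence $w^{r-1}\ge2^{n/2}$. ∎

## 5 Upper bounds for read-$k$ oblivious ABPs

Fix $L,t,k,n,s$ and $f$ as in Theorem 1.4, and put

$$r=2^t,\qquad B=\exp\bigl(7n/\sqrt r\bigr).$$

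The assumption $n\ge2^{9kt}$ implies

$$r^{2k+1}\le n^{1/3}.\tag{2}$$

A reader interested only in $Q_n$ may take $L=2$ and $k=t$. The induction in Lemma 5.4 then has a single step.

### 5.1 ROABPs for polynomials that are symmetric in groups

**Lemma 5.1.** *Partition a finite set of variables into at most $3n/r$ groups. Let $\mathcal S$ be the space of polynomials of degree at most $n$, over a field $\mathbb K$, that are symmetric within each group.*

1. *The dimension of $\mathcal S$ is at most $B$.*
2. *Every element of $\mathcal S$ has an ROABP of width at most $B$, in every order.*
3. *If $|\mathbb K|>n$, there are $g_1,\dots,g_N\in\mathcal S$ and points $\xi_1,\dots,\xi_N$ over $\mathbb K$, with $N\le B$, such that $g=\sum_\alpha g(\xi_\alpha)\,g_\alpha$ for all $g\in\mathcal S$.*

*Proof.* The orbit sums of monomials form a basis of $\mathcal S$. An orbit is determined by one integer partition per group, and the sizes of these partitions sum to at most $n$. So for every $\theta>0$,

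$$\dim\mathcal S\le e^{\theta n}P^{3n/r},\qquad\text{where }P=\prod_{j\ge1}(1-e^{-\theta j})^{-1}.$$

Expanding the logarithm gives

$$\ln P=\sum_{l\ge1}\frac1{l(e^{\theta l}-1)}\le\sum_{l\ge1}\frac1{\theta l^2}<\frac2\theta.$$

The choice $\theta=1/\sqrt r$ proves the first item.

For the second, fix a prefix $S$ of the order. The coefficient of any monomial in $\overline S$ is a polynomial in $S$ of degree at most $n$. It is symmetric within the intersection of each group with $S$. By the first item these coefficients span a space of dimension at most $B$, so Theorem 2.2 applies.

For the third, no nonzero element of $\mathcal S$ vanishes at all points over $\mathbb K$. Hence the evaluation functionals span the dual of $\mathcal S$. Choose a basis among them, and let $(g_\alpha)$ be the dual basis. ∎

### 5.2 Choosing the passes

Index the $k$ passes by the words $\kappa\in[t]^{L-1}$, in lexicographic order. We will choose functions $h_\kappa:[n]\to[r]$, and pass $\kappa$ will read the variables in nondecreasing order of $h_\kappa$. The fibers of $h_\kappa$ are the windows of this pass.

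For a word $\tau$ over $[t]$ of length at most $L-1$, let $K_\tau$ be the set of passes whose index begins with $\tau$. Put

$$h_\tau(v)=(h_\kappa(v))_{\kappa\in K_\tau}.$$

Thus $h_\tau(v)=h_\tau(v')$ says that $v$ and $v'$ share a window in every pass of $K_\tau$. When $|\tau|<L-1$ we have $h_\tau=(h_{\tau1},\dots,h_{\tau t})$.

Write a summand of $f$ as a scalar times $\prod_a\phi_a$, with all $\phi_a$ nonconstant. Call one variable $y_a$ of $\phi_a$ its *anchor*. Call the others $x_{a,1},x_{a,2},\dots$ its *satellites*. A factor has at most $L-1$ satellites.

**Lemma 5.2.** *The functions $h_\kappa$ can be chosen so that every window has at most $2n/r$ variables, and the following holds for every summand and every word $\tau$ of length $j<L-1$.*

*The factors that have a $(j+1)$-st satellite can be partitioned into at most $3n/r$ groups such that, for any distinct $a,b$ in one group, there is an index $i=i(a,b)\in[t]$ with*

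$$h_{\tau i}(x_{b,j+1})=h_{\tau i}(y_a).\tag{3}$$

*Proof.* Choose all values $h_\kappa(v)$ independently and uniformly. By (2), $n^{2/3}\le n/r$. So a given window has more than $2n/r$ variables with probability at most $\exp(-2n^{1/3})$.

Fix a summand and a word $\tau$, and suppose that $m\le n/2$ factors have a $(j+1)$-st satellite. The *type* of such a factor is

$$\bigl(h_\tau(y_a),\,h_\tau(x_{a,j+1})\bigr).$$

The factors have disjoint variables. Their types are therefore independent and uniform in a set $\Theta$ with $|\Theta|\le r^{2k}\le n^{1/3}/r$. A given type occurs fewer than $m/|\Theta|-n^{2/3}$ times with probability at most $\exp(-4n^{1/3})$.

There are fewer than $k$ words $\tau$ of length below $L-1$. So the probability that any of these bad events occurs is at most

$$kr\,e^{-2n^{1/3}}+s\,k\,n^{1/3}e^{-4n^{1/3}}<1.$$

Here we used $s\le\exp(n^{1/3})$, $k\le\log n$ and $n\ge2^{36}$. Fix an outcome with no bad event.

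Write a type as $\theta=((p_1,\dots,p_t),(q_1,\dots,q_t))$, following the decomposition $h_\tau=(h_{\tau1},\dots,h_{\tau t})$. For $\omega\in\{0,1\}^t$, let $\omega\cdot\theta$ be obtained by exchanging $p_i$ and $q_i$ whenever $\omega_i=1$. Put

$$\nu=\max\left\{0,\left\lfloor\frac{m/|\Theta|-n^{2/3}}r\right\rfloor\right\}.$$

For each $\theta\in\Theta$, form $\nu$ groups $\{a_\omega:\omega\in\{0,1\}^t\}$ in which $a_\omega$ has type $\omega\cdot\theta$. Every type equals $\omega\cdot\theta$ for exactly $r$ pairs $(\omega,\theta)$. Hence we need $r\nu$ distinct factors of each type, and these are available.

If $\omega_i\ne\omega'_i$, the anchor of $a_\omega$ and the satellite of $a_{\omega'}$ have the same value of $h_{\tau i}$. This proves (3).

We have formed at most $n/r$ groups. At most $|\Theta|(n^{2/3}+r)\le2n/r$ factors remain, and we make each of them a group by itself. ∎

### 5.3 Constructing the program

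Fix the passes of Lemma 5.2 and one summand of $f$. Let $\mathbb K$ be an extension of $\mathbb F$ with $|\mathbb K|>n$ and $[\mathbb K:\mathbb F]\le\log n+1$. We first work over the ring

$$R=\mathbb K[\varepsilon]/(\varepsilon^{n+1}).$$

Call a polynomial over $R$ *tame* if its coefficient of $\varepsilon^0$ is 1 and, for each $d$, its coefficient of $\varepsilon^d$ has degree at most $d$. We use three properties.

- A tame polynomial has degree at most $n$.
- Products and inverses of tame polynomials are tame. The inverse of $\Phi$ is $\sum_{d=0}^n(1-\Phi)^d$.
- Replacing a variable by another variable, or by an element of $\mathbb K$, preserves tameness.

**Definition 5.3.** Let $\tau$ be a word of length $j\le L-1$. A *$\tau$-product* is a product $\prod_a\Phi_a$ of tame polynomials, indexed by the factors of the fixed summand, in which $\Phi_a$ involves only

- satellites $x_{a,l}$ with $l>j$, and
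- variables $v$ with $h_\tau(v)=h_\tau(y_a)$.

The polynomials $\Phi_a$ need not have disjoint variables. A product of two $\tau$-products is again a $\tau$-product.

**Lemma 5.4.** *If $|\tau|=j$, every $\tau$-product has an oblivious ABP over $R$ that makes exactly the passes in $K_\tau$ and has width at most $B^{2(L-j)-1}$.*

*Proof.* We use downward induction on $j$.

Suppose $j=L-1$. Then $K_\tau$ is a single pass, and each $\Phi_a$ involves only the window of its anchor. Multiply together the factors belonging to each window. The result is tame, so it has degree at most $n$, and it has at most $2n/r$ variables. By Lemma 5.1(1), applied with groups of size one, it has at most $B$ monomials. It therefore has an ROABP of width at most $B$ in any order. Concatenate these programs over the windows.

Now suppose $j<L-1$. Let $A$ be the set of factors that have a $(j+1)$-st satellite, and abbreviate that satellite to $x_a$. For $a\in A$, let $C(a)$ be its group from Lemma 5.2. Write $\Phi_a[u]$ for $\Phi_a$ with $u$ substituted for $x_a$.

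Introduce fresh variables $\mathbf u=(u_b)_{b\in A}$, and define

$$G(\mathbf u)=\prod_{a\notin A}\Phi_a\cdot\prod_{a\in A}\ \prod_{b\in C(a)}\Phi_a[u_b],$$

$$J_i=\prod_{a\in A}\ \prod_{\substack{b\in C(a)\setminus\{a\}\\ i(a,b)=i}}\Phi_a[x_b]^{-1}\qquad(i\in[t]).$$

When we substitute $u_b=x_b$ in $G$, every factor with $b\ne a$ is cancelled by exactly one of the $J_i$. Writing $\mathbf x_A=(x_b)_{b\in A}$, we get

$$\prod_a\Phi_a=G(\mathbf x_A)\,J_1\cdots J_t.\tag{4}$$

Each $J_i$ is a $\tau i$-product. Indeed, $\Phi_a[x_b]$ involves only satellites $x_{a,l}$ with $l>j+1$, variables that agree with $y_a$ under $h_\tau$, and $x_b$. Variables of the second kind also agree with $y_a$ under $h_{\tau i}$, and so does $x_b$, by (3).

The polynomial $G$ is tame, so it has degree at most $n$ in $\mathbf u$. By its definition, it is symmetric in the variables $u_b$ of each group. Expand it in a $\mathbb K$-basis of $R[x_1,\dots,x_n]$, and apply Lemma 5.1(3) to each coefficient. This gives

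$$G(\mathbf u)=\sum_{\alpha=1}^Ng_\alpha(\mathbf u)\,G(\xi_\alpha),\qquad N\le B.$$

Each $G(\xi_\alpha)$ is a $\tau1$-product, because in the factor belonging to $a\in A$ the satellite $x_a$ has been replaced by constants. Substituting into (4),

$$\prod_a\Phi_a=\sum_{\alpha=1}^N g_\alpha(\mathbf x_A)\cdot\bigl(G(\xi_\alpha)J_1\bigr)\cdot J_2\cdots J_t.\tag{5}$$

By induction, $G(\xi_\alpha)J_1,J_2,\dots,J_t$ have programs of width at most $B^{2(L-j)-3}$ on the passes $K_{\tau1},\dots,K_{\tau t}$, respectively. Their concatenation computes their product on the passes $K_\tau$, with the same width bound.

The variables in $\mathbf x_A$ are distinct. So by Lemma 5.1(2), $g_\alpha(\mathbf x_A)$ has an ROABP of width at most $B$ in the order of the first pass of $K_\tau$. By Lemma 2.1, multiplying by it costs a factor of at most $B$ in width and no further reads.

All terms of (5) now have the same read sequence. Adding them costs another factor of at most $B$, which completes the induction. ∎

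*Proof of Theorem 1.4.* Let $P$ be a nonzero summand of $f$, with nonconstant factors $\phi_a$. Since $P$ is multilinear, there is a point $c\in\{0,1\}^n$ with $P(c)\ne0$. The polynomials

$$\Phi_a=\phi_a(c+\varepsilon x)/\phi_a(c)$$

are tame, and their product is a $\tau$-product for the empty word $\tau$. By Lemma 5.4, $P(c+\varepsilon x)$ has a $k$-pass program over $R$ of width at most $B^{2L-1}$.

Choose an $\mathbb F$-linear map $\Lambda:R\to\mathbb F$ with $\Lambda(\varepsilon^d)=1$ for $0\le d\le n$. Since $\deg P\le n$, applying $\Lambda$ to the coefficients of $P(c+\varepsilon x)$ gives exactly $P(c+x)$.

The ring $R$ is an $\mathbb F$-algebra of dimension $\rho\le(n+1)(\log n+1)\le B$. Replace every element of $R$ in the program by the $\rho\times\rho$ matrix of multiplication by that element. Apply the resulting matrix product to the vector representing $1\in R$, and then apply $\Lambda$. This gives a program over $\mathbb F$ for $P(c+x)$, with the same read sequence and width at most $B^{2L}$. Replacing each $x_i$ by $x_i-c_i$ gives a program for $P$.

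Lemma 5.2 supplied one read sequence for all $s$ summands. Adding their programs gives width at most

$$sB^{2L}=s\cdot\exp\bigl(14Ln/2^{t/2}\bigr).\qquad∎$$

*Proof of the upper bound in Theorem 1.3.* For $k=1$, it suffices that $Q_n$ has $n2^n$ monomials. For $k\ge2$, apply Theorem 1.4 with $3n$ variables, $L=2$, $t=k$ and $s=n$. Its hypotheses follow from $n\ge2^{9k^2}$. The width is at most $n\exp(84n/2^{k/2})=\exp(O(n/2^{k/2}))$. ∎

## 6 Conclusions and Open Problems

For $Q_n$, the logarithm of the optimal width decreases exponentially with the number of reads. Two gaps remain. The base of this exponential lies between $\sqrt2$ and $4$, and we have not determined it. Also, the upper bound stops improving at $k=\Theta(\sqrt{\log n})$, where there are too few factors to fill the types in Lemma 5.2.

We have not decided whether some other explicit multilinear polynomial requires width $\exp(n/\mathrm{poly}(k))$. Theorem 1.4 excludes all polynomial-size multilinear depth-3 circuits of bounded bottom fan-in. Remark 4.3 shows that coloring a bounded number of windows cannot prove such a bound for any multilinear polynomial. Depth-3 circuits whose bottom fan-in grows with $k$, such as the one for $F_n$, are the first case left open.
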